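\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Xzero}{X_{0-}}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\tX}{\widetilde{X}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of uniqueness for the supercooled Stefan problem]{A short proof of uniqueness for the supercooled Stefan problem with oscillatory initial conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mustapha and Shkolnikov proved that the one-phase supercooled Stefan problem in one dimension has a unique physical solution if the initial density is at most $1$, has a finite mean and satisfies an averaging condition at the origin. We give a self-contained proof of less than a page, which needs only the first of these assumptions. It estimates the largest gap between two frontiers over the whole time axis at once, and obtains the decisive strict inequality from the tail of the initial distribution. The proof uses no minimal solution, no regularity theory and no continuation in time.
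\end{abstract}

\maketitle

\section{Introduction}

The freezing of a supercooled liquid on a half-line is described by the Stefan problem
\begin{equation}\label{PDE}
\begin{cases}
\partial_t u=\frac12\,\partial_{xx}u, & x>\Lambda_t,\;\; t>0,\\
u(t,\Lambda_t)=0,\quad \dot\Lambda_t=\frac12\,\partial_x u(t,\Lambda_t+), & t>0,\\
u(0,\cdot)=f,\quad \Lambda_0=0.
\end{cases}
\end{equation}
Here $-u$ is the temperature of the liquid, $\Lambda$ is the frontier of the solid, and the latent heat is $1$. We take $f$ to be a probability density on $[0,\infty)$.

\medskip

Since the frontier may jump (see \cite[Theorem 1.1]{HLS}), global solutions are defined through a probabilistic version of \eqref{PDE} that goes back to \cite{DIRT1,DIRT2}. Given a random variable $\Xzero$ with density $f$ and an independent standard Brownian motion $B$, one looks for a pair $(X,\Lambda)$ with
\begin{equation}\label{SDE}
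\begin{cases}
X_t=\Xzero+B_t-\Lambda_t,\quad t\ge0,\\
\tau:=\inf\{t\ge0:\,X_t\le0\},\\
\Lambda_t=\PP(\tau\le t),\quad t\ge0.
\end{cases}
\end{equation}
With the convention $\Lambda_{0-}=0$, a solution is called \textit{physical} if
\begin{equation}\label{physical}
\Lambda_t-\Lambda_{t-}=\inf\big\{x>0:\,\PP\big(\tau\ge t,\,X_{t-}\in(0,x]\big)<x\big\},\quad t\ge0.
\end{equation}
A physical solution exists whenever $\EE[\Xzero]<\infty$, by \cite[Proposition 2.3 and Theorem 6.5]{CRS}. Its uniqueness was shown in \cite[Theorem 2.2]{LS} for $\|f\|_\infty<1$, and in \cite{DNS} for bounded $f$ with finitely many changes of monotonicity on each compact interval.

\medskip

Neither result applies to a density that returns to the critical level $1$ infinitely often near the origin, such as $(1+\sin(1/x))/2$. To treat such densities, Mustapha and Shkolnikov \cite{MS} assumed that
\begin{subequations}\label{condition}
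\begin{gather}
f\le1,\qquad \int_0^\infty x\,f(x)\,\mathrm{d}x<\infty, \label{condition:a}\\
\int_\mu^{\mu+1}f(\lambda x)\,\mathrm{d}x\le 1-g\big(\lambda(\mu+1)\big),\quad 0<\lambda<\lambda_0,\;\;0\le\mu\le1, \label{condition:b}
\end{gather}
\end{subequations}
for some $\lambda_0>0$ and some continuous non-decreasing $g\colon(0,\infty)\to(0,\infty)$. Their main theorem \cite[Theorem 1.1]{MS} states that the physical solution is then unique. Its proof compares a physical solution with the minimal solution of \cite{CRS}. An a priori bound on the frontier, a small ball estimate and \eqref{condition:b} give uniqueness for a short time, and the argument of \cite[Proposition 5.2]{DNS} extends it to all times.

\medskip

More is known today. Munoz \cite[Theorem 1.7]{Mun} deduced from a regularity theory for the frontier that short time uniqueness always implies global uniqueness. Blore and Hambly \cite[Corollaries 3.2 and 3.4]{BH} gave a second proof of \cite[Theorem 1.1]{MS} under weaker hypotheses; in particular, they cover every bounded probability density with $\int_0^x f\le x$ for all $x>0$. They derive a Laplace transform identity from It\^o's formula and use it to compare a physical solution with the minimal one. This requires knowing that the minimal solution is physical, and that it is continuous on suitable time intervals.

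\medskip

The purpose of this note is to show that \cite[Theorem 1.1]{MS} follows directly from the equation \eqref{SDE}. We prove it in the following stronger form.

\begin{thm}\label{thm:main}
Suppose that $\Xzero\ge0$ has a density $f\le1$. Then any two solutions $(X,\Lambda)$ and $(\tX,\tL)$ of \eqref{SDE} with $\Lambda_0=\tL_0$ coincide. In particular, \eqref{SDE} has at most one physical solution.
\end{thm}

\begin{rmk}
Theorem \ref{thm:main} contains \cite[Theorem 1.1]{MS}, because $f\le1$ is part of \eqref{condition}. The finite mean is relevant only to the existence result quoted above, which our proof does not use. The last assertion of Theorem \ref{thm:main} also follows from \cite[Corollary 3.2]{BH}, so the contribution here is the proof. We say nothing about densities that exceed $1$, such as those in \cite[Proposition 1.6]{MS}.
\end{rmk}

We start from the comparison argument of Ledger and S{\o}jmark \cite[Lemma 2.1 and Theorem 2.2]{LS}. It expresses the frontier through a running supremum and shows that the largest gap $D$ between two frontiers satisfies $D\le\|f\|_\infty D$. When $\|f\|_\infty=1$, one has to make this inequality strict. In \cite[Theorem 3.1]{LS}, \cite[Proposition 5.2]{DNS} and \cite[Proposition 2.3]{MS}, this is done for short times by exploiting the deficit $1-f$ near the origin, which is where the oscillations of $f$ cause trouble. We use the deficit near infinity, which every probability density has. After any time $\delta>0$, the running supremum lies far in the tail of $f$ with a probability bounded away from zero. Before a small enough time $\delta$, the gap is at most $D/2$ by right-continuity. The closest precedent for this use of the Gaussian tails is the observation, in the continuation step of \cite{MS}, that a Gaussian average of $f$ is strictly less than $1$.

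\medskip

Under \eqref{condition}, even the jump condition \eqref{physical} is not needed. This makes the local statement of \cite[Remark 1.2]{MS} global.

\begin{coro}\label{coro:all}
Suppose that $f\le1$ and that $\int_0^x f<x$ for all small $x>0$, as is the case under \eqref{condition}. Then \eqref{SDE} has at most one solution, physical or not.
\end{coro}

We also recover the two examples \cite[Corollaries 1.3 and 1.4]{MS}, with no need for a law of the iterated logarithm or an estimate of oscillatory integrals.

\begin{coro}\label{coro:examples}
Problem \eqref{SDE} has exactly one physical solution if the probability density $f$ is of either of the following forms.
\begin{enumerate}
\item[(a)] $f$ satisfies \eqref{condition:a}, and $f(x)=\big(1+w_x-\sqrt{2x|\log|\log x||}\big)_+\wedge1$ for $x\in(0,1)$, where $w$ is any continuous function, for instance a Brownian sample path.
\item[(b)] $f(x)=\frac12\big(1+\sin(x^{-\alpha})\big)\,\mathbf{1}_{(0,a]}(x)$, where $\alpha>0$ and $a>0$ is such that $f$ has mass $1$.
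\end{enumerate}
\end{coro}

Section \ref{sec:proof} contains the complete proof of Theorem \ref{thm:main}. The two corollaries are deduced in Section \ref{sec:examples}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $F\colon\R\to[0,1]$ be the distribution function of $\Xzero$. It is non-decreasing, and it is $1$-Lipschitz because $f\le1$. The frontier $\Lambda$ of any solution is the distribution function of $\tau$, so it is non-decreasing, right-continuous and $[0,1]$-valued. We first recall the standard formula for $\Lambda$ (cf.\ \cite[Lemma 2.1]{LS}).

\begin{lem}\label{lem:formula}
Every solution of \eqref{SDE} satisfies
\begin{equation}\label{formula}
\Lambda_t=\EE[F(Z_t)],\quad t\ge0,\qquad\text{where}\quad Z_t:=\sup_{0\le s\le t}(\Lambda_s-B_s).
\end{equation}
\end{lem}

\noindent\textbf{Proof.} By right-continuity, $X_\tau\le0$ on $\{\tau<\infty\}$. Hence
\[
\{\Xzero<Z_t\}\subset\{\tau\le t\}\subset\{\Xzero\le Z_t\}.
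\]
Both outer events have probability $\EE[F(Z_t)]$, since $F$ is continuous and $Z_t$ is independent of $\Xzero$. \qed

\medskip

\noindent\textbf{Proof of Theorem \ref{thm:main}.} Let $\Lambda_0=\tL_0$, and define $Z$, $\tZ$ from $\Lambda$, $\tL$ as in \eqref{formula}. Put
\[
D:=\sup_{t\ge0}\,(\Lambda_t-\tL_t)\in[0,1],
\]
and suppose that $D>0$. By right-continuity, there is a $\delta>0$ with $\Lambda_\delta-\Lambda_0\le D/2$. Then
\begin{equation}\label{early}
\Lambda_t-\tL_t\le\Lambda_\delta-\tL_0\le D/2,\quad 0\le t\le\delta.
\end{equation}

For $t\ge\delta$, we bound $F(Z_t)-F(\tZ_t)$ in two ways. It is at most $D$, because $Z_t\le\tZ_t+D$ and $F$ is non-decreasing and $1$-Lipschitz. It is also at most $1-F(-B_\delta)$, because $F\le1$ and $\tZ_t\ge-B_\delta$. Taking expectations and using \eqref{formula}, we get
\begin{equation}\label{late}
\Lambda_t-\tL_t\le\EE\big[\min\{D,\,1-F(-B_\delta)\}\big]=:D',\quad t\ge\delta.
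\end{equation}
Since $F(x)\to1$ as $x\to\infty$ and $B_\delta$ is a non-degenerate Gaussian, the event $\{1-F(-B_\delta)<D\}$ has positive probability. Thus $D'<D$. Now \eqref{early} and \eqref{late} give $D\le\max\{D/2,D'\}<D$, a contradiction.

\smallskip

Therefore $\Lambda\le\tL$. By symmetry $\Lambda=\tL$, and so $X=\tX$. Finally, \eqref{physical} at $t=0$ reads $\Lambda_0=\inf\{x>0:F(x)<x\}$, so all physical solutions have the same $\Lambda_0$. \qed

\begin{rmk}
The proof of the first assertion of Theorem \ref{thm:main} uses only that $B$ is continuous, is independent of $\Xzero$, and satisfies $\PP(B_\delta<-R)>0$ for all $\delta,R>0$. It therefore applies unchanged to, say, fractional Brownian motion. Some assumption on the noise is necessary: if $B\equiv0$ and $f=\mathbf{1}_{[0,1]}$, then every non-decreasing right-continuous $\Lambda\colon[0,\infty)\to[0,1]$ solves \eqref{SDE}.
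\end{rmk}

\section{Application to oscillatory initial conditions}\label{sec:examples}

\noindent\textbf{Proof of Corollary \ref{coro:all}.} The function $x\mapsto x-F(x)$ is non-decreasing and is positive for small $x>0$, so it is positive on $(0,\infty)$. At $t=0$, formula \eqref{formula} says that $\Lambda_0=F(\Lambda_0)$. Hence every solution has $\Lambda_0=0$, and Theorem \ref{thm:main} applies. Under \eqref{condition}, the choice $\mu=0$ in \eqref{condition:b} gives
\[
F(\lambda)=\lambda\int_0^1f(\lambda x)\,\mathrm{d}x\le\lambda\,(1-g(\lambda))<\lambda,\quad 0<\lambda<\lambda_0,
\]
so the hypothesis of the corollary holds. \qed

\medskip

\noindent\textbf{Proof of Corollary \ref{coro:examples}.} In both cases $f\le1$ and $\EE[\Xzero]<\infty$. Uniqueness follows from Theorem \ref{thm:main}, and existence from the result of \cite{CRS} quoted after \eqref{physical}. \qed

\end{document}
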